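\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\title{Infinite-soliton solutions as the general local solution of the AB equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $N$-soliton formula of the AB equations is continued to $N=\infty$ and shown to give the general local solution. A solution on a characteristic rectangle coincides exactly with a pure infinite-soliton solution of finite energy if and only if its characteristic data belong to the Wiener algebra. In particular, this holds for every smooth solution. The optimal density of the eigenvalues is found, and the asymptotic behaviors of the infinite-soliton solutions are obtained.
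\end{abstract}

\section{Introduction}
The AB equations
\begin{equation}\label{AB}
A_{\xi\tau}=4AB,\qquad B_\xi+2(|A|^2)_\tau=0,\qquad |A_\tau|^2+B^2=1
\end{equation}
describe baroclinic wave packets and, as the sharp-line Maxwell--Bloch system, short optical pulses \cite{P,GJM,Li}. Their periodic and solitary waves were studied in \cite{KP,TB}. Zhu and Geng \cite{ZG} obtained the $N$-soliton solution by $\bar\partial$-dressing and found its asymptotics for distinct velocities. Li \cite{Li} treated coinciding velocities, high-order solitons and a soliton gas limit. Long-time asymptotics for decaying data can be found in \cite{WTL,ZC}.

Limits of $N$-soliton solutions as $N\to\infty$ are best understood for the KdV equation \cite{M,GKZ,HMM}. Their resolution into solitons was proved by Eckhardt \cite{E}, and for the Benjamin--Ono equation by Gassot and G\'erard \cite{GG}. The solutions in these works are analytic in the space variable, so they form a very special family even on a bounded region.

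We show that the AB equations behave differently, because their eigenvalues can run along the real axis to $0$ and $\infty$ at a finite cost in energy. \emph{Every smooth solution on a bounded rectangle is exactly equal there to a pure infinite-soliton solution of finite energy.} That solution is the uniform limit, on the whole plane, of the $N$-soliton solutions of \cite{ZG} built from the first $N$ terms of one sequence of eigenvalues and norming constants. We give a necessary and sufficient condition for this representation, and the least density of eigenvalues that works for all data. We have not found such a representation in the literature.

Our tools are products of dressing factors \cite{ZS,Po} and the local theory of Weyl functions of Simon \cite{S}. The latter was developed for the Zakharov--Shabat problem in \cite{Sa1,FKRS}, and Weyl functions were applied to the sine-Gordon Goursat problem in \cite{Sa2}. The new step is to replace the two Weyl functions of the characteristic data by series of simple fractions, and to join them into one meromorphic function that belongs to a pure soliton solution.

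In Sec.~\ref{s2} we construct the spectral transform of the characteristic data. Sec.~\ref{s3} introduces the infinite-soliton solutions. In Sec.~\ref{s4} we prove the representation theorem and its sine-Gordon version. Sec.~\ref{s5} treats the long-time behavior and the density of the eigenvalues.

\section{Spectral transform and Lax pair}\label{s2}
By a solution we mean a pair $(A,B)$, with $B$ real, that satisfies \eqref{AB} and for which $A$, $B$, $A_\tau$, $\partial_\xi A_\tau$ and $B_\xi$ are continuous. Put $\sigma_3={\rm diag}(1,-1)$ and
$$Q=2\begin{pmatrix}0&-\bar A\\ A&0\end{pmatrix},\qquad U=\begin{pmatrix}B&\bar A_\tau\\ A_\tau&-B\end{pmatrix}.$$
Then \eqref{AB} reads $U^2=I$ together with
\begin{equation}\label{QU}
Q_\tau=[U,\sigma_3],\qquad U_\xi=[Q,U].
\end{equation}
These are the compatibility conditions of the Lax pair
\begin{equation}\label{Lax}
\Phi_\xi=(ik\sigma_3+Q)\Phi,\qquad \Phi_\tau=izU\Phi,\qquad z=-1/k .
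\end{equation}
A continuous, off-diagonal, anti-Hermitian matrix function will be called a \emph{potential}. We write $e_1,e_2$ for the standard basis, $\C_+$ for the upper half-plane and $\C^*=\C\setminus\{0\}$.

A solution on $\mathcal R=[0,L]\times[0,T]$ is determined by its data $A(\cdot,0)$ and $U(0,\cdot)$. Indeed, for two solutions with the same data, the sum $d$ of the norms of the differences of $Q$ and of $U$ satisfies
$$d(\xi,\tau)\le C\int_0^\xi d(s,\tau)\,ds+C\int_0^\tau d(\xi,s)\,ds.$$
Hence the maximum of $e^{-4C(\xi+\tau)}d$ is at most half of itself, and $d=0$.

The Wiener algebra $W[0,L]$ consists of the functions $\int e^{i\omega x}d\nu(\omega)$, $0\le x\le L$, where $\nu$ is a finite complex measure. The norm is the infimum of the total variations of such $\nu$. It is a Banach algebra, multiplication by $e^{i\omega x}$ is an isometry, and the Lipschitz functions embed in it continuously \cite{K}. We call the data \emph{admissible} if $U(0,\cdot)$ is of class $C^1$ and
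\begin{equation}\label{adm}
A(\cdot,0)\in W[0,L],\qquad U_\tau(0,\cdot)\in W[0,T]\ \text{ entrywise}.
\end{equation}
This holds, for example, if $A\in C^3$ and $B\in C^2$.

For admissible data, the second equation of \eqref{Lax} on $\xi=0$ can be brought to the form of the first. Choose a unitary $G_0$ with $U(0,0)=G_0\sigma_3G_0^{-1}$, and solve $G_\tau=\frac12U_\tau UG$, $G(0)=G_0$. The matrix $\frac12U_\tau U$ is anti-Hermitian and anticommutes with $U$, and its commutator with $U$ is $U_\tau$. Hence $G$ is unitary,
\begin{equation}\label{gauge}
U(0,\tau)=G\sigma_3G^{-1},\qquad \tilde Q:=-G^{-1}G_\tau\ \text{ is a potential},
\end{equation}
and $(G^{-1}\Phi)_\tau=(iz\sigma_3+\tilde Q)G^{-1}\Phi$. Since $G$ and $U$ are Lipschitz, the entries of $\tilde Q$ lie in $W[0,T]$.

Fix $L_1>L$ and put $\lambda_m=(m+\frac12)\pi/L_1$, $m\in\mathbb Z$. Every $h\in W[0,L]$ has an expansion
\begin{equation}\label{Four}
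h(x)=\sum_m h_me^{-2i\lambda_mx}\quad(0\le x\le L),\qquad \sum_m|h_m|<\infty .
\end{equation}
To see this, take a smooth $\zeta$ that equals $1$ on $[0,L]$ and is supported in an open interval of length $L_1$. The functions $e^{-2i\lambda_mx}$ form an orthogonal basis on that interval. The coefficients of $\zeta e^{i\omega x}$ are $O((1+|\omega+2\lambda_m|)^{-2})$, so they are summable uniformly in $\omega$. Integration against $\nu$ gives \eqref{Four}.

Let $\Gamma$ be the union of the rays $\arg k=\pi/4$ and $\arg k=3\pi/4$. The next lemma encodes a potential by a series of simple fractions. The last part of its proof is Bennewitz's argument \cite{B} for the local Borg--Marchenko theorem.

\begin{lemma}\label{L1}
Let $Q$ be a potential on $[0,L]$ with $q=Q_{21}\in W[0,L]$. There is a function
$$w(k)=\sum_m\frac{c_m}{k-\lambda_m},\qquad \sum_m|c_m|<\infty,$$
with the following property. Let $\hat Q$ be a potential on $[0,L]$, and let $Y(x,k)e^{ikx\sigma_3}$ be a matrix solution of $y_x=(ik\sigma_3+\hat Q)y$. Suppose that, as $k\to\infty$ on $\Gamma$,
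$$Y(x,k)\to I\ \text{ for each }x,\qquad \frac{Y_{21}(0,k)}{Y_{11}(0,k)}=w(k)+O(e^{-2L\im k}).$$
Then $\hat Q=Q$. If $q$ is real, $w$ can be chosen with $w(-\bar k)=\overline{w(k)}$.
\end{lemma}

\begin{proof}
Let $\mu=\max|q|$ and $\kappa=2\mu+1$. For $\im k\ge\kappa$ consider
\begin{equation}\label{Ric}
\omega(x,k)=-\int_x^Le^{2ik(s-x)}\bigl(q(s)+\bar q(s)\,\omega(s,k)^2\bigr)ds .
\end{equation}
The right side is a contraction of the ball $|\omega|\le1$. Its fixed point is holomorphic in $k$ and satisfies $|\omega|\le\mu/\im k$.

Let $\ell(x,k)$ be the term of \eqref{Ric} that does not contain $\omega$, and let $\|\cdot\|$ be the $L^2$ norm on a line $\im k={\rm const}\ge\kappa$. By Plancherel's theorem, $\|\ell(x,\cdot)\|^2\le\pi L\mu^2$. The iterates starting from $0$ obey
$$\sup_x\|\omega_{n+1}\|\le\sup_x\|\ell\|+\tfrac14\sup_x\|\omega_n\|,$$
so $\|\omega(x,\cdot)\|$ is bounded uniformly in $x$ and in the line. Therefore
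$$\omega(0,k)-\ell(0,k)=-\int_0^Le^{2iks}\bar q\,\omega^2\,ds$$
has bounded $L^1$ norms on these lines, and so belongs to the Hardy space $H^1(\im k>\kappa)$. By the Paley--Wiener theorem it equals $\int_0^\infty e^{2iks}h_*(s)ds$, where $e^{-2\kappa s}h_*(s)$ is the Fourier transform of an integrable function. Thus
$$\omega(0,k)=\int_0^\infty e^{2iks}h(s)\,ds,\qquad h=h_*-q\,1_{[0,L]}.$$
Here $|h(s)|\le Ce^{2\kappa s}$, and the restriction of $h$ to $[0,L]$ lies in $W[0,L]$. Expand it by \eqref{Four} and put $c_m=ih_m/2$. Then $w$ is the same transform of the series \eqref{Four}, taken over all $s>0$. The two integrands agree on $[0,L]$, so
\begin{equation}\label{wom}
w(k)=\omega(0,k)+O(e^{-2L\im k}),\qquad \im k\ge\kappa+1 .
\end{equation}
For real $q$ we have $\omega(0,-\bar k)=\overline{\omega(0,k)}$, and we may replace $w(k)$ by $\frac12(w(k)+\overline{w(-\bar k)})$.

Let $\mathcal T(x,k)$ and $\hat{\mathcal T}(x,k)$ be the fundamental matrices for $Q$ and $\hat Q$ that equal $I$ at $x=0$. Equation \eqref{Ric} is the Riccati equation for the ratio $y_2/y_1$. Hence
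$$\mathcal T\binom{1}{\omega(0,k)}=\exp\Bigl(ikx-\int_0^x\bar q\,\omega\,ds\Bigr)\binom1{\omega(x,k)}=e^{ikx}(e_1+o(1))$$
on $\Gamma$. The vector $\chi=e^{ikx}\mathcal Te_2$ satisfies
$$\chi_1=-\int_0^xe^{2ik(x-s)}\bar q\chi_2\,ds,\qquad \chi_2=1+\int_0^xq\chi_1\,ds,$$
so $\chi=e_2+O(1/\im k)$. Consequently
\begin{equation}\label{T}
\mathcal T(x,k)=(I+o(1))\,e^{ikx\sigma_3}\begin{pmatrix}1&0\\-\omega(0,k)&1\end{pmatrix}.
\end{equation}

Put $\hat w=Y_{21}(0,k)/Y_{11}(0,k)$. Then $Y(0,k)$ is the product of $\left(\begin{smallmatrix}1&0\\ \hat w&1\end{smallmatrix}\right)$ and an upper triangular matrix that tends to $I$. The latter still tends to $I$ after conjugation by $e^{ikx\sigma_3}$. So $\hat{\mathcal T}=Y(x,k)e^{ikx\sigma_3}Y(0,k)^{-1}$ satisfies \eqref{T} with $\hat w$ in place of $\omega(0,k)$. For fixed $x<L$, \eqref{wom} now gives
$$F(k):=\mathcal T\hat{\mathcal T}^{-1}=(I+o(1))\begin{pmatrix}1&0\\ e^{-2ikx}(\hat w-\omega(0,k))&1\end{pmatrix}(I+o(1))\to I$$
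on $\Gamma$. Since $F(\bar k)^\dagger=F(k)^{-1}$, the same holds on the conjugate rays. The function $F$ is entire of exponential type, and the four rays bound sectors of opening $\pi/2$. By the Phragm\'en--Lindel\"of and Liouville theorems, $F=I$. Thus $\mathcal T=\hat{\mathcal T}$ for all $x<L$, and $\hat Q=Q$.
\end{proof}

\section{Soliton solutions}\label{s3}
We first write the $N$-soliton solution as a product of dressing factors \cite{ZS}. Take distinct $k_j\in\C_+$ and constants $\gamma_j\ne0$, and set
$$\eta_j=\im k_j,\qquad z_j=-1/k_j,\qquad \tilde\eta_j=\im z_j=\eta_j/|k_j|^2,$$
$$b_j(k)=\frac{k-k_j}{k-\bar k_j},\qquad \theta(k)=k\xi+z\tau,\qquad n_j=\binom{1}{\gamma_je^{-2i\theta(k_j)}} .$$
Define $\Psi_0=I$ and
\begin{equation}\label{prod}
\Psi_N(k)=\bigl(I+(b_N(k)-1)P_N\bigr)\Psi_{N-1}(k),
\end{equation}
where $P_N$ is the orthogonal projector onto $\Psi_{N-1}(k_N)n_N$. Then $\Psi_N(\infty)=I$ and, for $j\le N$,
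\begin{equation}\label{props}
\det\Psi_N=a_N:=\prod_{l\le N}b_l,\qquad \Psi_N(\bar k)^\dagger=\Psi_N(k)^{-1},\qquad \ker\Psi_N(k_j)=\C n_j .
\end{equation}

We shall often use the following rule, which comes from $F_2^{-1}={\rm adj}\,F_2/\det F_2$.
\begin{itemize}
\item[(C)] Let $F_1,F_2$ be holomorphic at $k_j$, and let $\det F_2$ have a simple zero there. If $F_1(k_j)$ annihilates $\ker F_2(k_j)$, then $F_1F_2^{-1}$ is holomorphic at $k_j$. If the columns of $F_1(k_j)$ lie in the range of $F_2(k_j)$, then $F_2^{-1}F_1$ is holomorphic at $k_j$.
\end{itemize}
By (C), the symmetry in \eqref{props} and Liouville's theorem, $\Psi_N$ does not depend on the order of the pairs $(k_j,n_j)$.

Put $S_N=\sum_{j\le N}\eta_jP_j$ and $G_N=\Psi_N|_{k=0}$. Then $\Psi_N=I-2iS_N/k+O(k^{-2})$, and $G_N$ is unitary. The matrix $\Phi=\Psi_Ne^{i\theta\sigma_3}$ annihilates the constant vector $(1,\gamma_j)^T$ at $k_j$. By (C) and symmetry, $\Phi_\xi\Phi^{-1}$ and $\Phi_\tau\Phi^{-1}$ have no poles at $k_j$ or $\bar k_j$. Their expansions at $\infty$ and $0$ therefore give \eqref{Lax} with
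\begin{equation}\label{rec}
Q_N=-2[\sigma_3,S_N],\qquad A_N=2\sum_{j\le N}\eta_j(P_j)_{21},\qquad U_N=G_N\sigma_3G_N^{-1}.
\end{equation}
The terms of order $1/k$ in \eqref{Lax}, and the first equation at $k=0$, give
\begin{equation}\label{cons}
\partial_\xi(S_N)_{11}=-|A_N|^2,\qquad 2\partial_\tau S_N=U_N-\sigma_3,\qquad \partial_\xi G_N=Q_NG_N .
\end{equation}
Thus $A_N$ and $B_N=(U_N)_{11}$ solve \eqref{AB}.

This is the $N$-soliton solution of \cite{ZG}. Indeed, the columns of $\psi=\Psi_N\,{\rm diag}(1/a_N,1)$ have simple poles at the $k_j$ and at the $\bar k_j$, respectively. The residues are $ig_j\psi(k_j)e_2$ and $i\bar g_j\psi(\bar k_j)e_1$, where
$$g_j=i\gamma_je^{-2i\theta(k_j)}/a_N'(k_j).$$
This is the discrete $\bar\partial$-problem of \cite[Sec.~4]{ZG}, whose solution gives
$$A_N=-(1,\dots,1)(I+K\bar K)^{-1}(g_1,\dots,g_N)^T,\qquad K_{nm}=\frac{g_n}{k_n-\bar k_m}.$$

The construction is symmetric in $\xi$ and $\tau$. Since $b_j(k)/b_j(0)=(z-z_j)/(z-\bar z_j)$, the function $\tilde\Psi_N=G_N^{-1}\Psi_N$ of $z$ is the product \eqref{prod} for the points $z_j$ and the same vectors $n_j$. Its projectors are $\tilde P_j=G_{j-1}^{-1}P_jG_{j-1}$. It is therefore an $N$-soliton matrix with $\xi$ and $\tau$ interchanged, which we call the \emph{dual} one. With $\tilde S_N=\sum_{j\le N}\tilde\eta_j\tilde P_j$, formulas \eqref{Lax}, \eqref{rec} and \eqref{cons} for the dual matrix give
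\begin{equation}\label{dual}
\tilde Q_N=-2[\sigma_3,\tilde S_N]=-G_N^{-1}\partial_\tau G_N,\qquad 2\partial_\xi(\tilde S_N)_{11}=B_N-1 .
\end{equation}
In the last formula we used that $G_N^{-1}\sigma_3G_N$ and $G_N\sigma_3G_N^{-1}$ have the same diagonal.

Now take an infinite sequence $(k_j,\gamma_j)$ with
\begin{equation}\label{fe}
\sum_j(\eta_j+\tilde\eta_j)<\infty .
\end{equation}
We have $|b_j(k)-1|=2\eta_j/|k-\bar k_j|$ and $|b_j(0)-1|\le\eta_j+\tilde\eta_j$. Hence $S_N$, $\tilde S_N$ and $G_N$ converge uniformly in $(\xi,\tau)\in\R^2$, and so does $\Psi_N(k)$ for $k$ outside the closure of $\{\bar k_j\}$. The relations \eqref{Lax} and \eqref{props}--\eqref{dual} pass to the limit, and we denote the limits by dropping the index $N$. In particular, $(A_N,B_N)$ converges uniformly on $\R^2$ to a solution $(A,B)$. We call it the \emph{infinite-soliton solution} with eigenvalues $k_j$ and norming constants $\gamma_j$. The product also gives
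\begin{equation}\label{bd}
\|\Psi(k)-I\|\le e^{\varrho(k)}-1,\qquad \varrho(k)=\sum_j\frac{2\eta_j}{|k-\bar k_j|},
\end{equation}
and $\|\Psi\|\le1$ in $\C_+$. The dual bound holds for $\tilde\Psi$, with the corresponding function $\tilde\varrho(z)$.

Each $P_j$ and $\tilde P_j$ tends to $e_1e_1^T$ as $\xi\to-\infty$ and to $e_2e_2^T$ as $\xi\to+\infty$. By \eqref{cons}, \eqref{dual} and dominated convergence,
\begin{equation}\label{en}
\int_\R|A|^2d\xi=\sum_j\eta_j,\qquad \int_\R(1-B)\,d\xi=2\sum_j\tilde\eta_j .
\end{equation}
So \eqref{fe} is the condition of finite energy.

\begin{lemma}\label{L2}
The data of an infinite-soliton solution on $\mathcal R$ are admissible.
\end{lemma}

\begin{proof}
The range of $P_j$ is spanned by a solution of $y_\xi=(ik_j\sigma_3+Q_{j-1})y$, and $\|Q_{j-1}\|\le2\sum_l\eta_l$. Differentiating $P_j=yy^\dagger/|y|^2$, we get
$$\partial_\xi P_j=i\re k_j\,[\sigma_3,P_j]+O\Bigl(\sum_l\eta_l\Bigr)$$
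with an absolute constant. Hence the functions $e^{2i\xi\re k_j}(P_j)_{21}$ are bounded and Lipschitz in $\xi$, uniformly in $j$. So the $(P_j)_{21}$ are bounded in $W[0,L]$, and the series \eqref{rec} for $A(\cdot,0)$ converges in $W[0,L]$.

By duality, $\tilde Q(0,\cdot)$ has entries in $W[0,T]$. By \eqref{dual}, $G$ is $C^1$ in $\tau$ and $U_\tau=G[\sigma_3,\tilde Q]G^{-1}$. This gives the second condition in \eqref{adm}.
\end{proof}

\section{The general local solution}\label{s4}
We now prove the converse of Lemma~\ref{L2}.

\begin{theorem}\label{T1}
A solution of \eqref{AB} on $\mathcal R=[0,L]\times[0,T]$ is the restriction of an infinite-soliton solution if and only if its data are admissible.

In that case, let $L_1>L$ and $T_1>T$ be arbitrary. The infinite-soliton solution can be chosen so that the moduli $|k_j|$ are distinct and, with finitely many exceptions, the eigenvalues form two sequences $k_m^\infty$ and $k_m^0$, indexed by the integers $m$ with $|m|\ge m_0$, such that
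\begin{equation}\label{loc}
\sum_m\Bigl|k_m^\infty-\frac{(m+\frac12)\pi}{L_1}\Bigr|+\sum_m\Bigl|-\frac1{k_m^0}-\frac{(m+\frac12)\pi}{T_1}\Bigr|<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{L2}. Assume that the data are admissible.

\medskip\noindent\emph{Step 1. Joining the two spectral transforms.}
Let $w(k)$ be given by Lemma~\ref{L1} for $Q(\cdot,0)$ and $L_1$. Let $\tilde w(z)$ be given by the same lemma for the potential $\tilde Q$ of \eqref{gauge} and $T_1$. Put
$$E(k)=(1+k^2)^3(1+e^{-2ikL_1}),\qquad \tilde E(z)=(1+z^2)^3(1+e^{-2izT_1}).$$
The real zeros of $E$ are the $\lambda_m$, so $Ew$ is entire. Likewise $\tilde E\tilde w$ is entire in $z$. For a $\C^2$-valued polynomial $p$ of degree at most $3$, define
\begin{equation}\label{v}
v(k)=E(k)\binom1{w(k)}+\tilde E(z)\,G_0\binom1{\tilde w(z)}+p(k),\qquad D(k)=v(\bar k)^\dagger v(k).
\end{equation}
Both functions are holomorphic on $\C^*$, and $D(\bar k)=\overline{D(k)}$. The second term of $v$ is holomorphic at $k=\infty$, and the other two are holomorphic at $k=0$. Hence
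\begin{equation}\label{ends}
\frac{v}{E}=\binom1{w}+\frac{\varepsilon(k)}{1+e^{-2ikL_1}},\qquad
\frac{G_0^{-1}v}{\tilde E}=\binom1{\tilde w}+\frac{\tilde\varepsilon(z)}{1+e^{-2izT_1}},
\end{equation}
where $\varepsilon(k)=O(k^{-3})$ and $\tilde\varepsilon(z)=O(z^{-3})$ are holomorphic for $|k|>1$ and $|z|>1$, respectively.

\medskip\noindent\emph{Step 2. The choice of $p$.}
We use parametric transversality \cite{GP}: if $0$ is a regular value of a smooth map $F(x,p)\in\R^n$, then it is a regular value of $F(\cdot,p)$ for almost every $p$. In particular, $F(\cdot,p)$ then has no zeros if $x$ ranges over a manifold of dimension less than $n$. We apply this three times.

(a) The map $(k,p)\mapsto v(k)\in\R^4$ is a submersion. So, for almost every $p$, $v$ has no zeros in $\C^*$.

(b) Consider $(k,p)\mapsto D(k)$ on the open set where $k\in\C_+$ and $v(k)\ne0$. A variation $\dot p$ with $\dot p(k)=0$ and $\dot p(\bar k)=\bar t\,v(k)$ gives $\dot D(k)=t|v(k)|^2$, for any $t\in\C$. So the map is a submersion, and the zeros of $D$ in $\C_+$ are simple for almost every $p$.

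(c) Consider $(k,k',p)\mapsto(D(k),D(k'),|k|-|k'|)\in\R^5$, where $k\neq k'$ are points of $\C_+$ at which $v\ne0$. A cubic can take arbitrary values at $k,\bar k,k',\bar k'$. So, as in (b), variations of $p$ change the first two components arbitrarily, while a variation of $k$ changes the third. Hence the zeros of $D$ in $\C_+$ have distinct moduli for almost every $p$.

Fix $p$ with these three properties. Then $D=|v|^2>0$ on $\R\setminus\{0\}$. The eigenvalues $k_j$ will be the zeros of $D$ in $\C_+$, in any order.

\medskip\noindent\emph{Step 3. The location of the eigenvalues.}
Let $\Delta_m$ be the disc $|k-\lambda_m|<\pi/(4L_1)$. Outside these discs, $|1+e^{-2ikL_1}|$ is bounded below, and $w\to0$ at infinity by dominated convergence. By \eqref{ends}, $v/E\to e_1$ there. So $D$ has no large zeros outside the discs.

In $\Delta_m$, with $|m|$ large, write
$$\frac{v}{E}=f_m(k)+\frac{r_m}{k-\lambda_m},\qquad r_m=c_me_2+\frac{\varepsilon(\lambda_m)}{2iL_1},$$
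with $f_m$ holomorphic. Then $\sum|r_m|<\infty$. By the maximum principle, $f_m-e_1$ tends to $0$ uniformly on $\Delta_m$ as $|m|\to\infty$. Up to a holomorphic factor without zeros, $D$ equals
$$(k-\lambda_m)^2(1+o(1))+O\bigl(|r_m|\,|k-\lambda_m|+|r_m|^2\bigr)$$
in $\Delta_m$. By Rouch\'e's theorem it has exactly two zeros in this disc, and both lie within $O(|r_m|)$ of $\lambda_m$. They are not real, so they are conjugate. The one in $\C_+$ is $k_m^\infty$.

The second formula in \eqref{ends} gives the points $k_m^0$ in the same way, since $G_0$ is unitary. The remaining zeros lie in a compact subset of $\C^*$, so they are finite in number. This proves \eqref{loc}, and \eqref{fe} follows.

We call $|k|=n\pi/L_1$ the large circles and $|z|=n\pi/T_1$ the small circles, where $n$ is a large integer. They stay a fixed distance away from the discs, in the variables $k$ and $z$ respectively. Hence $\varrho\to0$ on the large circles and $\tilde\varrho\to0$ on the small ones. A holomorphic function on $\C^*$ that is bounded on both families is constant, by the maximum principle and Liouville's theorem.

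\medskip\noindent\emph{Step 4. The norming constants.}
Define $\Lambda_0=I$ and $\Lambda_N=\Lambda_{N-1}(I+(b_N-1)\Pi_N)$, where $I-\Pi_N$ is the orthogonal projector onto $\Lambda_{N-1}(k_N)^{-1}v(k_N)$. The limit $\Lambda$ is meromorphic on $\C^*$, with poles only at the $\bar k_j$, and
$$\det\Lambda=a:=\prod_jb_j,\qquad \Lambda(\bar k)^\dagger=\Lambda(k)^{-1},\qquad {\rm ran}\,\Lambda(k_j)=\C v(k_j).$$
It obeys the bound \eqref{bd}, and also $\|\Lambda\|\le\prod_j\max(1,|b_j|)\le e^{\tilde\varrho}$. So $\Lambda^{\pm1}$ tends to $I$ on the large circles and is bounded on the small ones.

Put $y=\Lambda^{-1}v$. By (C), $y$ is holomorphic on $\C^*$. Since $D(k_j)=0$, the vector $v(\bar k_j)$ is orthogonal to the range of $\Lambda(k_j)$. Therefore
$$y(\bar k_j)=\Lambda(k_j)^\dagger v(\bar k_j)=0 .$$
Now let $H(k)=v(k)v(\bar k)^\dagger/D(k)$. Then
$$\Lambda^{-1}H\Lambda=\frac{y(k)\,y(\bar k)^\dagger}{D(k)} .$$
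The zeros of $D$ are the simple zeros $k_j$ and $\bar k_j$, and the numerator vanishes at each of them. So this function is holomorphic on $\C^*$. By \eqref{ends}, it tends to $e_1e_1^T$ on the large circles and is bounded on the small ones. It is therefore constant, that is,
\begin{equation}\label{H}
H=\Lambda e_1e_1^T\Lambda^{-1}=\frac1a\binom{\Lambda_{11}}{\Lambda_{21}}\,(\Lambda_{22},\,-\Lambda_{12}).
\end{equation}
In particular, $\Lambda(k)e_1$ is parallel to $v(k)$.

Because $v$ has no zeros, $H$ has a pole at every $k_j$. By \eqref{H}, neither column of $\Lambda(k_j)$ vanishes. So the kernel of $\Lambda(k_j)$ is spanned by a vector $(1,\gamma_j)^T$ with $\gamma_j\ne0$. This defines the norming constants.

\medskip\noindent\emph{Step 5. Agreement on $\mathcal R$.}
Let $\Psi$ be the product of Sec.~\ref{s3} for the sequence $(k_j,\gamma_j)$. We mark the fields of this infinite-soliton solution by a superscript $s$. The matrix $\Psi(0,0,k)\Lambda(k)^{-1}$ has determinant $1$. It is holomorphic at the $k_j$ by (C), and at the $\bar k_j$ by symmetry. It tends to $I$ on the large circles and is bounded on the small ones. Hence $\Psi(0,0,k)=\Lambda(k)$, and
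\begin{equation}\label{par}
\Psi(0,0,k)e_1\ \text{ is parallel to }\ v(k).
\end{equation}

On $\Gamma$ we have $\Psi\to I$ by \eqref{bd}, and $v_2/v_1=w+O(e^{-2L_1\im k})$ by \eqref{ends}. Lemma~\ref{L1} with $Y=\Psi(\xi,0,k)$ gives $A^s(\xi,0)=A(\xi,0)$ for $0\le\xi\le L$.

Next let $z\to\infty$ on $\Gamma$. Then $\Psi=G^s\tilde\Psi$ with $\tilde\Psi\to I$, and $G_0^{-1}v/\tilde E\to e_1$. By \eqref{par}, the unitary matrix $J=G_0^{-1}G^s(0,0)$ preserves the line $\C e_1$, so it is diagonal. Put $Y=J\tilde\Psi(0,\tau,z)J^{-1}$. Then $Y\to I$, and $Ye^{iz\tau\sigma_3}$ solves the spectral problem with potential $J\tilde Q^sJ^{-1}$. The first column of $Y$ at $\tau=0$ is parallel to $G_0^{-1}v$. By \eqref{ends} and Lemma~\ref{L1}, $J\tilde Q^sJ^{-1}=\tilde Q$ on $[0,T]$.

By \eqref{gauge} and \eqref{dual}, $G^s(0,\tau)J^{-1}$ and $G(\tau)$ now solve the same linear equation with the same initial value. They are equal, and so $U^s(0,\tau)=U(0,\tau)$ for $0\le\tau\le T$. The two solutions have the same data, and therefore agree on $\mathcal R$.
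\end{proof}

The construction used only the data. It thus also solves the Goursat problem for arbitrary admissible data.

For real $A$, the substitution $A=\phi_\xi/4$, $A_\tau=\sin\phi$, $B=\cos\phi$ turns \eqref{AB} into the sine-Gordon equation $\phi_{\xi\tau}=4\sin\phi$. An imaginary eigenvalue is then a kink or antikink, and a pair $k_j,-\bar k_j$ is a breather.

\begin{corollary}
Every real solution on $\mathcal R$ with admissible data is the restriction of a real infinite-soliton solution, made of finitely many kinks and antikinks and infinitely many breathers, for which \eqref{loc} holds.
\end{corollary}

\begin{proof}
Take $G_0$ real, so that $\tilde Q$ is real. Choose $w$ and $\tilde w$ with the symmetry of Lemma~\ref{L1}, and let $p$ range over the real polynomials in $ik$ of degree at most $3$. Then $v(-\bar k)=\overline{v(k)}$.

Off the imaginary axis, such a polynomial can take arbitrary values on the set $\{k,\bar k\}$. So (a) and (b) of Step 2 apply there. On the imaginary axis, $v$ and $D$ are real and $p$ takes arbitrary real values at $\pm k$. So (a) and (b) apply on the axis, with targets $\R^2$ and $\R$. We omit (c), which was used only to separate the moduli. Steps 3--5 are unchanged.

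The set of eigenvalues is invariant under $k\mapsto-\bar k$, and by \eqref{loc} only finitely many are imaginary. The matrices $\Lambda(k)$ and $\overline{\Lambda(-\bar k)}$ have the same ranges at the eigenvalues. By (C) and the circle argument of Step 3, they are equal. Hence $-\bar k_j$ has the norming constant $\bar\gamma_j$. List the two members of each pair consecutively. Whenever the first $N$ eigenvalues form a symmetric set, \eqref{props} and (C) give $\overline{\Psi_N(-\bar k)}=\Psi_N(k)$. So these $A_N$ are real, and so is their limit.
\end{proof}

\section{Asymptotic behaviors of the solution and of its spectrum}\label{s5}
We first check that the infinite-soliton solutions carry no radiation. For finite $N$, the following result is contained in \cite{ZG,Li}. Put
$$\gamma_j^\pm=\gamma_j\prod_{l:\,|k_l|<|k_j|}b_l(k_j)^{\pm1}\prod_{l:\,|k_l|>|k_j|}b_l(k_j)^{\mp1}.$$
By \eqref{fe}, the products converge and are not zero. For each value $r$ of the moduli, let $(A_r^\pm,B_r^\pm)$ be the soliton solution with the data $(k_j,\gamma_j^\pm)$, $|k_j|=r$. If only one eigenvalue has modulus $r$, this is the single soliton
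$$A_r^\pm=\frac{2\eta_j\gamma_j^\pm e^{-2i\theta(k_j)}}{1+|\gamma_j^\pm e^{-2i\theta(k_j)}|^2},\qquad B_r^\pm=1-\frac{2|A_r^\pm|^2}{r^2}.$$

\begin{theorem}\label{T2}
For every infinite-soliton solution, as $\tau\to\pm\infty$,
$$\sup_\xi\Bigl|A-\sum_rA_r^\pm\Bigr|+\sup_\xi\Bigl|(1-B)-\sum_r(1-B_r^\pm)\Bigr|\to0 .$$
Moreover, $\int|A|^2d\xi=\sum_r\int|A_r^\pm|^2d\xi$ and $\int(1-B)\,d\xi=\sum_r\int(1-B_r^\pm)\,d\xi$.
\end{theorem}

\begin{proof}
The two identities follow from \eqref{en}. By \eqref{rec},
$$|A_r^\pm|\le\sum_{|k_j|=r}\eta_j,\qquad |1-B_r^\pm|\le4\sum_{|k_j|=r}\frac{\eta_j}{|k_j|},$$
so both series converge uniformly.

The recursion \eqref{prod} makes sense for arbitrary lines $\C n_j$. Each $P_j$ depends continuously on the first $j$ lines, and the convergence in $N$ is uniform. Hence $A$ and $B$ are continuous functions of the sequence of lines in the product topology. The same is true of $A_r^\pm$ and $B_r^\pm$.

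Take points $(\xi_n,\tau_n)$ with $\tau_n\to\pm\infty$. Pass to a subsequence along which every line $\C n_j$ converges. Since
$$|\gamma_je^{-2i\theta(k_j)}|=|\gamma_j|\exp\bigl(2\eta_j(\xi+\tau/|k_j|^2)\bigr),$$
all the limiting lines are coordinate axes, except possibly those belonging to one modulus $r$. If there is no exception, all the projectors are diagonal in the limit. Then $A$, $1-B$ and all the terms of the two series tend to $0$.

Otherwise $\xi_n+\tau_n/r^2$ is bounded. For $\tau_n\to+\infty$, the limiting line is $\C e_2$ if $|k_l|<r$ and $\C e_1$ if $|k_l|>r$. For $\tau_n\to-\infty$ the two cases are interchanged. At the limiting lines, reorder the finite product $\Psi_N$ so that the indices with $|k_l|\neq r$ come first. They contribute the factor ${\rm diag}(b_l,1)$ for $\C e_1$ and ${\rm diag}(1,b_l)$ for $\C e_2$. These factors add nothing to $A_N$ and drop out of $U_N$. Their only effect is to replace $\gamma_j$, for $|k_j|=r$, by the partial product of $\gamma_j^\pm$ over $l\le N$.

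Letting $N\to\infty$ and using continuity, we see that $(A,B)$ and $(A_r^\pm,B_r^\pm)$ have the same limit along the subsequence. The terms of the other moduli tend to $0$. As the sequence $(\xi_n,\tau_n)$ was arbitrary, the convergence is uniform in $\xi$.
\end{proof}

We turn to the number of eigenvalues. Let $n(r)$ count the $k_j$ with $1\le|k_j|\le r$. For the solutions of Theorem~\ref{T1}, $n(r)/r\to2L_1/\pi$, where $L_1>L$ is arbitrary. The classical use of Jensen's formula shows that this cannot be improved.

\begin{theorem}\label{T3}
If an infinite-soliton solution satisfies $A(\xi,0)=0$ on an interval of length $L$, then
$$\limsup_{r\to\infty}\frac{n(r)}{r}\ge\frac{2L}{\pi}.$$
If $U(0,\tau)$ is constant on an interval of length $T$, the same bound holds for the points $z_j$, with $T$ in place of $L$.
\end{theorem}

\begin{proof}
The second claim is the dual of the first, because $\tilde Q=0$ where $U_\tau=0$. For the first, a translation only changes the $\gamma_j$, so let the interval be $[0,L]$. We may assume that $n(r)$ is finite for all $r$. Then $\Psi$ is meromorphic in $|k|>1$, with at most simple poles at the $\bar k_j$.

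Put $\beta(k)=\Psi_{21}(0,0,k)$. Suppose that $\beta\equiv0$. Since $\Psi$ is unitary for real $k$ with $|k|>1$, the matrix $\Psi(0,0,k)$ would be diagonal. At $k_1$ it annihilates $(1,\gamma_1)^T$, so it would vanish there. This is impossible, because its determinant has a simple zero. Hence $\beta\not\equiv0$.

As $Q=0$ on $[0,L]$, equation \eqref{Lax} gives $\beta(k)=e^{2ikL}\Psi_{21}(L,0,k)$. So $\log|\beta|\le-2L\im k$ in $\C_+$, while $\log|\beta|\le\varrho$ everywhere by \eqref{bd}. Let $M(r)$ and $\bar\varrho(r)$ be the means of $\log|\beta|$ and $\varrho$ over $|k|=r$. Jensen's formula in an annulus gives, for large $r$,
$$-\int_1^r\frac{n(t)}t\,dt-C\log r\le M(r)\le-\frac{2Lr}\pi+\bar\varrho(r).$$
The area integral of $|k-\bar k_j|^{-1}$ over $|k|<r$ is at most $2\pi r$. Hence $\int_0^rt\,\bar\varrho(t)\,dt\le2r\sum_j\eta_j$, and $\bar\varrho(r)\le1$ along some sequence $r\to\infty$. Along this sequence $\int_1^rn(t)t^{-1}dt\ge2Lr/\pi-O(\log r)$, which proves the claim.
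\end{proof}

Given $L_0<L$, take smooth data on $\mathcal R$ with $A(\cdot,0)$ zero on $[0,L_0]$ but not on $[0,L]$. Every infinite-soliton extension then has $\limsup n(r)/r\ge2L_0/\pi$. So the density $2L/\pi$ is the exact threshold for representing all admissible data. The same holds for $2T/\pi$ and the points $z_j$.

\section{Conclusions and remarks}
With $N=\infty$, the soliton formula of \cite{ZG} gives precisely those local solutions of the AB equations whose characteristic data lie in the Wiener algebra. It works like a nonlinear Fourier series. The eigenvalues near $\infty$ carry the data on $\tau=0$, those near $0$ carry the data on $\xi=0$, and both are needed at the Nyquist density.

By Theorems~\ref{T1} and~\ref{T2}, any bounded piece of a smooth global solution, such as a periodic wave or a rogue wave, occurs exactly during an elastic collision of solitons with distinct velocities. In particular, a nonzero pure soliton solution of finite energy can vanish identically on a given rectangle. No observation on a bounded region can show that a smooth solution contains radiation.

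The representation is not unique, since $L_1$ and $T_1$ are free. Outside $\mathcal R$, the extension is only claimed to have the regularity stated in Sec.~\ref{s2}. We have not determined which local solutions are reached when the eigenvalues are fixed in advance and only the norming constants vary.

\end{document}
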